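\documentclass[3p,final]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\Id{\mathrm{Id}}
\newcommand\bs{\boldsymbol{s}}
\newcommand\Sf{s_{\mathrm{f}}}
\newcommand\Si{s_{\mathrm{i}}}
\newcommand\Sarr{s_{\uparrow}}
\newcommand\mQ{\mathcal{Q}}
\newcommand\mL{\mathcal{L}}
\newcommand\mG{\mathcal{G}}
\newcommand\Gz{G_s^{(0)}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fr{\mathfrak{r}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tr{tr}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{remark} \newtheorem{remark}{Remark}}

\title{A short proof of the inchworm expansion for open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inchworm Monte Carlo method rests on an expansion of the full propagator
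in terms of full propagators over shorter intervals. Cai, Lu and Yang proved
this expansion by successive rearrangements of the Dyson series. We give a
short proof that integrates over the unordered arcs of a diagram instead of
its ordered time points. The arcs absorbed into bold lines then range freely
over a union of disjoint triangles, and the resummation reduces to the
binomial identity behind $\ee^{x+y}=\ee^x\ee^y$. The same computation yields
the inchworm integro-differential equation. The convergence assumption of the
original theorems turns out to hold automatically.
\end{abstract}

\begin{keyword}
open quantum system \sep inchworm method \sep Dyson series \sep
diagrammatic resummation
\end{keyword}

\maketitle

\section{Introduction}

A quantum system in contact with an environment retains a memory of its past
once the environment is traced out \cite{Breuer}. For a Gaussian bath, the
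memory is described by a two-point correlation function \cite{FV}, and the
Dyson series becomes a sum of diagrams in which time points are joined by
arcs. Direct sampling of these diagrams is limited to short times by the
dynamical sign problem. The inchworm method \cite{Cohen,Chen} eases this
limitation by building each propagator from shorter ones that are already
known. These appear as bold lines, and only the ``inchworm proper'' diagrams
are sampled.

The exactness of this procedure was asserted on diagrammatic grounds by Chen,
Cohen and Reichman \cite{Chen}, and proved by Cai, Lu and Yang
\cite[Theorem~1]{CLY}, who also obtained an integro-differential equation for
the propagator \cite[Theorem~2]{CLY}. Later works such as \cite{CLY2,CWY} refer
to \cite{CLY} for the proofs, and we know of no shorter complete argument. The
proof of the expansion in \cite{CLY} has four stages. Each simplex of time
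points is split at the inchworm time, by induction on its dimension. Pairings
are then matched with tuples that record the contents of each bold line. A
second bijection reindexes the resulting multiple series. Finally, the ordered
integrals are regrouped into nested ones.

Most of this work is needed because the time points are ordered, so that adding
an arc renumbers the variables and changes their ranges. In this paper, an arc
is a point of a triangle and a diagram is a finite set of such points. Whether
an arc can be absorbed into the bold lines of a given proper diagram depends
only on that arc: it must lie in one of several smaller, disjoint triangles.
One binomial identity, used twice, then performs the whole resummation. No
simplex is split, and the number of points in a bold line never appears.

The ingredients have known origins. The choice of the components of a diagram
that reach the inchworm time is dictated by the definition of properness. We
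share it with \cite[Lemma~2]{CLY} and with the ``inverted algorithm'' of Boag,
Gull and Cohen \cite{Boag}. For a single component, it also underlies the
description of Gaussian free cumulants by connected pairings \cite{Lehner}, and
Neu and Speicher \cite{NS} used such cumulants in a self-consistent master
equation. Treating pairs of times as the points of a configuration amounts to
expanding the influence functional \cite{FV}, as Mukherjee and Varadhan
\cite{MV} do for the polaron. The binomial identity is standard for integrals
over finite sets \cite{LM,DRS}, and fixing a cluster while integrating out the
points not attached to it is a familiar step in continuum percolation
\cite{LNS}. Our contribution is to combine these ideas into a short proof of
the two theorems of \cite{CLY}. Starting from the Dyson series, we prove
everything that is used.

Section~\ref{sec:Dyson} recalls the setting. The inchworm expansion is stated
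and proved in Section~\ref{sec:inchworm}, and the integro-differential equation
in Section~\ref{sec:id}. Section~\ref{sec:summary} concludes.

\section{Dyson series of the full propagator} \label{sec:Dyson}

We work in the setting of \cite{CLY}. On $\mathcal{H}_s\otimes\mathcal{H}_b$,
the Hamiltonian and the observable are
\[
H=H_s\otimes\Id_b+\Id_s\otimes H_b+W_s\otimes W_b,\qquad O=O_s\otimes\Id_b,
\]
with self-adjoint factors, and $\rho_b$ is the initial density matrix of the
bath. As the operator norms in \cite{CLY} presuppose, $W_s$ and $O_s$ are
bounded. The spaces may be infinite-dimensional, and $H_s$, $H_b$, $W_b$ may be
unbounded. Integrals of operators are taken in the strong sense.

Fix $t>0$. A point $s$ of the unfolded Keldysh contour $[0,2t]$ has physical
time $\theta(s)=\min\{s,2t-s\}$. For $x\leqslant y$, the bare propagator and the
vertex are
\begin{equation} \label{eq:G0}
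\Gz(y,x)=\begin{cases}
\ee^{-\ii(y-x)H_s}, & y<t,\\
\ee^{\ii(y-x)H_s}, & t\leqslant x,\\
\ee^{\ii(y-t)H_s}O_s\,\ee^{-\ii(t-x)H_s}, & x<t\leqslant y,
\end{cases}
\qquad
V(s)=\begin{cases}-\ii W_s,& s<t,\\ \ii W_s,& s\geqslant t.\end{cases}
\end{equation}
The definition gives
\begin{equation} \label{eq:comp}
\Gz(z,y)\,\Gz(y,x)=\Gz(z,x),\qquad x\leqslant y\leqslant z.
\end{equation}
Let $P(y,x)$ be defined like $\Gz(y,x)$, with $H,O$ in place of $H_s,O_s$. The
full propagator is
\[
G(y,x)=\tr_b\bigl(\rho_b\,\ee^{\ii\theta(y)H_b}P(y,x)\,
\ee^{-\ii\theta(x)H_b}\bigr).
\]

Write $X(s)=\ee^{\ii\theta(s)H_b}W_b\,\ee^{-\ii\theta(s)H_b}$. For
$\bs=(s_m,\dots,s_1)$ with $s_1\leqslant\dots\leqslant s_m$, let $\mQ(\bs)$ be
the set of pairings of these points, each pair being written in increasing
order. This set is empty for odd $m$. The standing hypotheses of \cite{CLY} are:
\begin{enumerate}
\item[(H1)] $\rho_b$ commutes with $H_b$.
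\item[(H2)] The bath obeys Wick's theorem: for some function $B$,
\[
\tr_b\bigl(\rho_bX(s_m)\cdots X(s_1)\bigr)=\sum_{\fq\in\mQ(\bs)}\mL(\fq),
\qquad \mL(\fq)=\prod_{(\tau_1,\tau_2)\in\fq}B(\tau_1,\tau_2).
\]
\end{enumerate}
We call a pair $(\tau_1,\tau_2)$ with $\tau_1<\tau_2$ an \emph{arc}, and a
finite set of arcs with distinct endpoints a \emph{diagram}. Coinciding
endpoints form a null set in all integrals below and are ignored. A diagram
$\fq$ with endpoints $s_1<\dots<s_m$ in $(x,y)$ has the weight
\begin{equation} \label{eq:w}
w(y,\fq,x)=\mL(\fq)\,\Gz(y,s_m)V(s_m)\Gz(s_m,s_{m-1})\cdots V(s_1)\Gz(s_1,x),
\end{equation}
and $w(y,\emptyset,x)=\Gz(y,x)$. The Dyson series of the full propagator is
\begin{equation} \label{eq:Dyson}
G(y,x)=\sum_{m\text{ even}}\int_{y>s_m>\dots>s_1>x}\;
\sum_{\fq\in\mQ(\bs)}w(y,\fq,x)\,\dd\bs .
\end{equation}
As in \cite{CLY}, this standard expansion is the starting point. We use no other
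property of $G$, so it may also be taken as the definition.

The theorems of \cite{CLY} assume in addition that
\begin{equation} \label{eq:hyp}
\sum_{m\text{ even}}\int_{y>s_m>\dots>s_1>x}
\Bigl\|\sum_{\fq\in\mQ(\bs)}w(y,\fq,x)\Bigr\|\,\dd\bs<\infty,
\qquad 0\leqslant x\leqslant y\leqslant 2t.
\end{equation}
The next lemma will make this assumption unnecessary.

\begin{lemma} \label{lem:B}
Under (H1) and (H2), $B$ is continuous and $|B|\leqslant B(0,0)$.
\end{lemma}

\begin{proof}
The operator $Y=W_b\rho_b^{1/2}$ has squared Hilbert--Schmidt norm
$\tr_b(\rho_bW_b^2)=B(0,0)$. By (H1),
$Y(s):=X(s)\rho_b^{1/2}=\ee^{\ii\theta(s)H_b}Y\ee^{-\ii\theta(s)H_b}$, so
$Y(s)$ is a continuous curve of Hilbert--Schmidt operators with constant norm.
By (H2), $B(\tau_1,\tau_2)=\tr_b(Y(\tau_2)^*Y(\tau_1))$, and both claims follow
from the Cauchy--Schwarz inequality.
\end{proof}

\section{Inchworm expansion} \label{sec:inchworm}

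\subsection{Statement of the theorem}
Fix $0\leqslant\Si<\Sarr<\Sf\leqslant 2t$. The following notions are those of
\cite{Chen,CLY}.

\begin{definition}[Linked components and inchworm properness]
Two arcs of a diagram \emph{cross} if exactly one endpoint of the first lies
between the endpoints of the second. The \emph{linked components} of the
diagram are the connected components of its arcs under this relation. A diagram
is \emph{linked} if it has exactly one component. It is \emph{(inchworm)
proper} if each component has an endpoint $\geqslant\Sarr$; in particular, the
empty diagram is proper. The linked and the proper members of $\mQ(\bs)$ form
the sets $\mQ_c(\bs)$ and $\mQ_{\Sarr}(\bs)$.
\end{definition}

The propagator that is bold before $\Sarr$ and bare after it is
\begin{equation} \label{eq:mixed}
\mG_{\Sarr}(y,x)=\begin{cases}
G(y,x),& x\leqslant y\leqslant\Sarr,\\
\Gz(y,x),& \Sarr<x\leqslant y,\\
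\Gz(y,\Sarr)\,G(\Sarr,x),& x\leqslant\Sarr<y.
\end{cases}
\end{equation}

\begin{theorem} \label{thm:inchworm}
Assume (H1) and (H2). More generally, let $B$ be any integrable function and
define $G$ by \eqref{eq:Dyson}. Then
\begin{equation} \label{eq:inchworm}
\begin{split}
G(\Sf,\Si)=\mG_{\Sarr}(\Sf,\Si)
&+\sum_{\substack{m\geqslant2\\ m\text{ even}}}\int_{\Sf>s_m>\dots>s_1>\Si}
(-1)^{\#\{k:\,s_k<t\}}\,\ii^m\sum_{\fp\in\mQ_{\Sarr}(\bs)}\mL(\fp)\\
&\qquad\times\mG_{\Sarr}(\Sf,s_m)W_s\,\mG_{\Sarr}(s_m,s_{m-1})\cdots
W_s\,\mG_{\Sarr}(s_1,\Si)\,\dd\bs,
\end{split}
\end{equation}
and the series converges absolutely.
\end{theorem}

This contains \cite[Theorem~1]{CLY}, without the assumption \eqref{eq:hyp}.

\subsection{Integration over arcs}
The arcs inside $(x,y)$ are the points of the triangle
$T(x,y)=\{(\tau_1,\tau_2):x<\tau_1<\tau_2<y\}$, which is empty if
$y\leqslant x$. For a measurable set $A$ of arcs, put
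\[
\int_{\fq\subset A}f(\fq)\,\dd\fq
=f(\emptyset)+\sum_{n\geqslant1}\frac1{n!}\int_{A^n}
f(\{\gamma_1,\dots,\gamma_n\})\,\dd\gamma_1\cdots\dd\gamma_n .
\]
If we sort the $m=2n$ endpoints, each pairing occurs once for each of the $n!$
numberings of its arcs. So for $A=T(x,y)$ this integral is exactly the operation
$\sum_m\int\dd\bs\sum_{\fq\in\mQ(\bs)}$ in \eqref{eq:Dyson}, and
\begin{equation} \label{eq:arcs}
G(y,x)=\int_{\fq\subset T(x,y)}w(y,\fq,x)\,\dd\fq .
\end{equation}
At most one propagator in \eqref{eq:w} contains $O_s$, and the others are
unitary. With $K=\max\{1,\|O_s\|\}$, it follows that
\begin{equation} \label{eq:bound}
\int_{\fq\subset T(x,y)}\|w(y,\fq,x)\|\,\dd\fq
\leqslant K\sum_{n\geqslant0}\frac{\Lambda^n}{n!}=K\ee^{\Lambda},
\qquad \Lambda=\|W_s\|^2\int_{T(x,y)}|B| .
\end{equation}
Under (H1) and (H2), $\Lambda$ is finite by Lemma~\ref{lem:B}. This bound,
obtained for the spin-boson model in \cite[Section~5]{CLY}, implies
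\eqref{eq:hyp} and justifies every use of Fubini's theorem below.

Our only tool for resummation is the identity
\begin{equation} \label{eq:binomial}
\int_{\fq\subset A}\sum_{\fp\subset\fq}f(\fp,\fq\setminus\fp)\,\dd\fq
=\int_{\fp\subset A}\int_{\fr\subset A}f(\fp,\fr)\,\dd\fr\,\dd\fp,
\end{equation}
valid for nonnegative or absolutely integrable $f$. It holds because the
$\binom nk$ choices of $k$ arcs out of $n$ contribute equally, and
$\frac1{n!}\binom nk=\frac1{k!}\frac1{(n-k)!}$. For disjoint $A_0$ and $A_1$,
the choice
$f(\fp,\fr)=\mathbf 1_{\{\fp\subset A_0,\ \fr\subset A_1\}}\,g(\fp\cup\fr)$
gives
\begin{equation} \label{eq:product}
\int_{\fq\subset A_0\cup A_1}g(\fq)\,\dd\fq
=\int_{\fp\subset A_0}\int_{\fr\subset A_1}g(\fp\cup\fr)\,\dd\fr\,\dd\fp .
\end{equation}
Thus arcs in disjoint regions are integrated independently.

\subsection{Proof of Theorem \ref{thm:inchworm}}
All diagrams here lie in $T(\Si,\Sf)$. The \emph{core} of a diagram is the union
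of its components that have an endpoint $\geqslant\Sarr$. For a diagram $\fp$
with endpoints $s_1<\dots<s_m$, put $s_0=\Si$, $s_{m+1}=\Sf$ and
\[
A_{\Sarr}(\fp)=T_0\cup\dots\cup T_m,\qquad
T_j=T\bigl(s_j,\min\{s_{j+1},\Sarr\}\bigr).
\]
These disjoint triangles consist of the arcs that end before $\Sarr$ and enclose
no endpoint of $\fp$; see Figure~\ref{fig:triangles}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (0,0)--(0,5)--(5,5)--cycle;
\foreach \x/\y in {0/1,1/2.2,2.2/3.1,3.1/4}
  {\filldraw[fill=black!20] (\x,\x)--(\x,\y)--(\y,\y)--cycle;}
\fill (1,3.1) circle (2pt) node[above] {$(s_1,s_3)$};
\fill (2.2,4.5) circle (2pt) node[below] {$(s_2,s_4)$};
\foreach \x/\lab in {0/\Si,1/s_1,2.2/s_2,3.1/s_3,4/\Sarr,4.5/s_4,5/\Sf}
  {\node[below right,inner sep=1pt] at (\x,\x) {$\lab$};}
\end{tikzpicture}
\caption{A proper diagram $\fp$ with two arcs, drawn as two points of
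$T(\Si,\Sf)$. The set $A_{\Sarr}(\fp)$ is shaded. Each shaded triangle produces
one bold line.}
\label{fig:triangles}
\end{figure}

\begin{lemma} \label{lem:core}
Let a diagram be the disjoint union of $\fp$ and $\fr$. Then $\fp$ is its core
if and only if $\fp$ is proper and $\fr\subset A_{\Sarr}(\fp)$.
\end{lemma}

\begin{proof}
By definition, $\fp$ is the core exactly when $\fp$ is proper and every
$\gamma\in\fr$ ends before $\Sarr$ and crosses no arc of $\fp$. Every arc in
$A_{\Sarr}(\fp)$ has these two properties. Conversely, let $\fp$ be proper and
let $\gamma$ have them. An arc of $\fp$ with one endpoint under $\gamma$ lies
wholly under $\gamma$, hence so does any arc of $\fp$ crossing it, and hence so
does its whole component. That component would end before $\Sarr$, which is
impossible. So $\gamma$ encloses no endpoint of $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inchworm}]
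Insert $1=\sum_{\fp\subset\fq}\mathbf 1_{\{\fp\text{ is the core of }\fq\}}$
into \eqref{eq:arcs}. By \eqref{eq:binomial} and Lemma~\ref{lem:core},
\begin{equation} \label{eq:outer}
G(\Sf,\Si)=\int_{\fp\text{ proper}}\ \int_{\fr\subset A_{\Sarr}(\fp)}
w(\Sf,\fp\cup\fr,\Si)\,\dd\fr\,\dd\fp .
\end{equation}
With $\fr_j=\fr\cap T_j$, the definition \eqref{eq:w} reads
\begin{equation} \label{eq:factor}
w(\Sf,\fp\cup\fr,\Si)=\mL(\fp)\,w(s_{m+1},\fr_m,s_m)\,V(s_m)\cdots
V(s_1)\,w(s_1,\fr_0,s_0).
\end{equation}
By \eqref{eq:product}, each factor $w(s_{j+1},\fr_j,s_j)$ is integrated
separately over $\fr_j\subset T_j$. Its integral is $\mG_{\Sarr}(s_{j+1},s_j)$:
the three cases of \eqref{eq:mixed} follow, respectively, from
\eqref{eq:arcs}, from $T_j=\emptyset$, and from \eqref{eq:comp} together with
\eqref{eq:arcs}. Therefore
\begin{equation} \label{eq:inner}
\int_{\fr\subset A_{\Sarr}(\fp)}w(\Sf,\fp\cup\fr,\Si)\,\dd\fr
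=\mL(\fp)\,\mG_{\Sarr}(\Sf,s_m)\,V(s_m)\cdots V(s_1)\,\mG_{\Sarr}(s_1,\Si).
\end{equation}
Substituting this into \eqref{eq:outer} and sorting the endpoints of $\fp$ gives
\eqref{eq:inchworm}, whose first term comes from $\fp=\emptyset$. If $w$ is
replaced by $\|w\|$, the double integral in \eqref{eq:outer} equals the integral
in \eqref{eq:bound}, which proves absolute convergence.
\end{proof}

\begin{remark}
A diagram has at least as many arcs as its core. The last step therefore shows
that the terms of \eqref{eq:inchworm} with $m>2N$ have total norm at most
$K\sum_{n>N}\Lambda^n/n!$, with $\Lambda$ computed on $T(\Si,\Sf)$.
\end{remark}

\begin{remark}
No two of the sets $\fp,\fr_0,\dots,\fr_m$ cross each other. Hence
\eqref{eq:factor} and the theorem remain true if $\mL(\fq)$ carries a fermionic
factor $-1$ for each crossing in $\fq$.
\end{remark}

\section{Integro-differential equation} \label{sec:id}

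Lemma~\ref{lem:core} and \eqref{eq:inner} allow $\Sarr$ to be an endpoint of
$\fp$. Taking it to be the last endpoint leads to \cite[Theorem~2]{CLY}. For
$u\geqslant\Si$, define
\begin{equation} \label{eq:R}
\begin{split}
R(u,\Si)=\sum_{m\text{ odd}}\int_{u>s_m>\dots>s_1>\Si}
&(-1)^{\#\{k:\,s_k<t\}}\,\ii^m\sum_{\fp\in\mQ_c(u,\bs)}\mL(\fp)\\
&\times G(u,s_m)W_s\,G(s_m,s_{m-1})\cdots W_s\,G(s_1,\Si)\,\dd\bs .
\end{split}
\end{equation}

\begin{theorem} \label{thm:id}
Assume (H1) and (H2). For $u\in[\Si,2t]\setminus\{t\}$,
\begin{equation} \label{eq:id}
\sgn(u-t)\,\frac{\partial G(u,\Si)}{\partial u}
=\ii H_sG(u,\Si)+\ii W_sR(u,\Si).
\end{equation}
Moreover $G(\Si,\Si)=\Id$, and $G(t^+,\Si)=O_sG(t^-,\Si)$ if $\Si<t$. If $H_s$
is unbounded, \eqref{eq:id} is understood weakly, tested against vectors in the
domain of $H_s$.
\end{theorem}

\begin{proof}
Since $B$ and $G$ are bounded, the $m$th integrand in \eqref{eq:R} has norm at
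most $C^{m+1}m!!$ for a constant $C$. Its domain has volume at most $(2t)^m/m!$,
so the series converges uniformly and $R$ is bounded.

In each nonempty diagram, select the component that contains the last endpoint.
Let $\fp$ be a nonempty diagram with last endpoint $v$. By Lemma~\ref{lem:core}
with $\Sarr=v$, it is the selected component of a disjoint union $\fp\cup\fr$ if
and only if $\fp$ is linked and $\fr\subset A_v(\fp)$. Apply
\eqref{eq:binomial} as before, and then \eqref{eq:inner} with $\Sarr=v$. Writing
$u$ for $\Sf$ and using $\mG_v(u,v)=\Gz(u,v)$, we obtain
\begin{equation} \label{eq:Duhamel}
G(u,\Si)=\Gz(u,\Si)+\int_{\Si}^{u}\Gz(u,v)\,V(v)\,R(v,\Si)\,\dd v .
\end{equation}
This gives the initial condition. It also gives the jump condition, because
$\Gz(t^+,v)=O_s\Gz(t^-,v)$ for $v<t$.

By \eqref{eq:Duhamel}, $G(u,x)$ is strongly continuous in $u\neq t$ for every
$x$. Since $B$ is continuous, dominated convergence in \eqref{eq:R} shows the
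same for $R(u,\Si)$. Let $\Si\leqslant u_0\leqslant u$, with $u_0$ and $u$ on the
same side of $t$, and put $\sigma=\sgn(u-t)$. From \eqref{eq:Duhamel} and
\eqref{eq:comp},
\[
G(u,\Si)=\ee^{\ii\sigma(u-u_0)H_s}\Bigl(G(u_0,\Si)
+\ii\sigma\int_{u_0}^u\ee^{-\ii\sigma(v-u_0)H_s}\,W_sR(v,\Si)\,\dd v\Bigr).
\]
The integrand is strongly continuous, and differentiation in $u$ gives
\eqref{eq:id}. If $H_s$ is bounded, all these limits hold in operator norm.
\end{proof}

\section{Summary} \label{sec:summary}

When the Dyson series is written as an integral over finite sets of arcs, the
diagrams with a given core are obtained by adding arbitrary points from a union
of disjoint triangles. Integration over each triangle produces one bold line,
which proves the inchworm expansion. Choosing the component of the last time
point as the core proves the integro-differential equation. In both cases, the
hypotheses on the bath already supply the convergence that is needed.

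\begin{thebibliography}{99}

\bibitem{Boag} A.~Boag, E.~Gull, and G.~Cohen. Inclusion-exclusion principle for
many-body diagrammatics. \emph{Phys. Rev. B}, 98:115152, 2018. arXiv:1807.00290.

\bibitem{Breuer} H.-P.~Breuer and F.~Petruccione. \emph{The Theory of Open
Quantum Systems}. Oxford University Press, 2002.

\bibitem{CLY} Z.~Cai, J.~Lu, and S.~Yang. Inchworm Monte Carlo method for open
quantum systems. \emph{Comm. Pure Appl. Math.}, 73:2430--2472, 2020.
arXiv:1811.08044.

\bibitem{CLY2} Z.~Cai, J.~Lu, and S.~Yang. Numerical analysis for inchworm Monte
Carlo method: Sign problem and error growth. arXiv:2006.07654.

\bibitem{CWY} Z.~Cai, G.~Wang, and S.~Yang. The bold-thin-bold diagrammatic
Monte Carlo method for open quantum systems. arXiv:2205.10896.

\bibitem{Chen} H.-T.~Chen, G.~Cohen, and D.~R.~Reichman. Inchworm Monte Carlo
for exact non-adiabatic dynamics I. Theory and algorithms. \emph{J. Chem.
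Phys.}, 146:054105, 2017. arXiv:1610.09566.

\bibitem{Cohen} G.~Cohen, E.~Gull, D.~R.~Reichman, and A.~J.~Millis. Taming the
dynamical sign problem in real-time evolution of quantum many-body problems.
\emph{Phys. Rev. Lett.}, 115:266802, 2015.

\bibitem{DRS} T.~C.~Dorlas, A.~L.~Rebenko, and B.~Savoie. Correlation of
clusters: Partially truncated correlation functions and their decay.
arXiv:1811.12342.

\bibitem{FV} R.~P.~Feynman and F.~L.~Vernon. The theory of a general quantum
system interacting with a linear dissipative system. \emph{Ann. Phys.},
24:118--173, 1963.

\bibitem{LNS} G.~Last, F.~Nestmann, and M.~Schulte. The random connection model
and functions of edge-marked Poisson processes: second order properties and
normal approximation. arXiv:1808.01203.

\bibitem{Lehner} F.~Lehner. Free cumulants and enumeration of connected
partitions. \emph{European J. Combin.}, 23:1025--1031, 2002. arXiv:math/0110030.

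\bibitem{LM} J.~M.~Lindsay and H.~Maassen. An integral kernel approach to noise.
In \emph{Quantum Probability and Applications III}, Lecture Notes in Math. 1303.
Springer, 1988.

\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan. Identification of the Polaron
measure I: Fixed coupling regime and the central limit theorem for large times.
arXiv:1802.05696.

\bibitem{NS} P.~Neu and R.~Speicher. A self-consistent master equation and a new
kind of cumulants. \emph{Z. Phys. B}, 92:399--407, 1993.

\end{thebibliography}

\end{document}
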